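# The quasi-Poisson Goldman formula by counting chords

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasi-Poisson Goldman formula expresses the bracket of two holonomy functions on a bordered surface as a sum over the intersections of two paths. We prove it by a direct count. Cut the surface into discs, so that the paths become chords. The intersection number of two chords is half a sum of four signs, one for each pair of ends. Adding these identities and sorting the pairs of ends gives the formula. Homotopy invariance of the intersection sum, on which the earlier proofs rest, is not used. It follows as a corollary.

## 1. The theorem and its earlier proofs

Let $G$ be a Lie group whose Lie algebra $\mathfrak g$ carries a nondegenerate $\mathrm{Ad}$-invariant symmetric bilinear form $(\cdot\mid\cdot)$. Let $\Sigma$ be a compact oriented surface, and let $V\subset\partial\Sigma$ be a finite set of marked points meeting every connected component of $\Sigma$. The setting of Nie [N] is the case of one marked point on each boundary circle.

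The manifold
$$M=\mathrm{Hom}(\pi_1(\Sigma,V),G)$$
carries the quasi-Poisson bracket of Alekseev, Kosmann-Schwarzbach and Meinrenken [AKM], which is recalled in §2. Paths are composed from left to right, so the holonomy maps $M\to G$ satisfy $\mathrm{Hol}_{\alpha\beta}=\mathrm{Hol}_\alpha\mathrm{Hol}_\beta$.

For $\Phi\in C^\infty(G)$, define $\Phi^\wedge,\Phi^\vee:G\to\mathfrak g$ by
$$(\Phi^\wedge(g)\mid\xi)=\tfrac{d}{d\tau}\big|_0\Phi(e^{\tau\xi}g),\qquad(\Phi^\vee(g)\mid\xi)=\tfrac{d}{d\tau}\big|_0\Phi(ge^{\tau\xi}).$$
Then $\Phi^\wedge(g)=\mathrm{Ad}_g\Phi^\vee(g)$. Put $\Phi_\alpha=\Phi\circ\mathrm{Hol}_\alpha$ and $\Phi^I_\alpha=\Phi^I\circ\mathrm{Hol}_\alpha$ for $I\in\{\wedge,\vee\}$.

Let $\alpha,\beta$ be smooth paths with ends in $V$. Write $\alpha^\wedge$ and $\alpha^\vee$ for the initial and final velocities of $\alpha$, which are assumed nonzero. The paths are *in general position* if:

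- they meet $\partial\Sigma$ only at their ends;
- their interior intersections, called *crossings*, are transverse double points;
- $\alpha^I$ and $\beta^J$ are linearly independent whenever they are based at the same point.

(If one path touches $\partial\Sigma$ away from the other path, it can be pushed inward without changing any term below.) Each path may intersect itself.

Let $\alpha\#\beta$ be the finite set of crossings. For $q\in\alpha\#\beta$, let $\varepsilon_q(\alpha,\beta)=\pm1$ be the orientation of the frame $(\alpha',\beta')$ at $q$. Let $\alpha*_q\beta$ be the path that follows $\alpha$ up to $q$ and $\beta$ afterwards. If $\alpha^I$ and $\beta^J$ are based at the same point, put $\varepsilon(\alpha^I,\beta^J)=\pm\frac12$ according to the orientation of the frame $(\alpha^I,\beta^J)$. Otherwise put $\varepsilon(\alpha^I,\beta^J)=0$.

**Theorem** (Nie [N]; Li-Bland and Ševera [LS]). *For $\Phi,\Psi\in C^\infty(G)$ and paths $\alpha,\beta$ in general position,*
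$$\{\Phi_\alpha,\Psi_\beta\}=\sum_{I,J\in\{\wedge,\vee\}}\varepsilon(\alpha^I,\beta^J)\,(\Phi^I_\alpha\mid\Psi^J_\beta)+\sum_{q\in\alpha\#\beta}\varepsilon_q(\alpha,\beta)\,B^q,\tag{1}$$
*where $B^q=(\Phi^\wedge_\alpha\mid\mathrm{Ad}_{\mathrm{Hol}_{\alpha*_q\beta}}\Psi^\vee_\beta)$.*

### Earlier proofs

Formula (1) extends Goldman's formula for invariant functions of closed curves [G]. Massuyeau and Turaev [MT] obtained it for $\mathrm{GL}_n$ and one marked point, using the homotopy intersection form and double brackets. I know of three treatments of the general case.

- **Nie [N, §2.3]** checks that the right side of (1) is invariant under four local moves, and that (1) is compatible with concatenating paths and splitting the surface. A case analysis then reduces (1) to three base cases, one of which uses the moment map. The independence of the bracket from the splitting is an input.
- **Li-Bland and Ševera [LS, §5]** extend the homotopy intersection form to the fundamental groupoid. They use its homotopy invariance, its product rule and its behaviour under fusion to reduce to discs.
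- **Ševera [S, §5.2]** gives the shortest version I know, adapted from [LS]. He identifies $T^*M$ with relative homology with local coefficients, on which the intersection pairing is well defined after the marked points are displaced. He then matches the skew part of this pairing with the bracket by induction over fusions. To obtain (1), one identifies the classes of $d\Phi_\alpha$ and $d\Psi_\beta$ and evaluates the pairing on them.

All three first need to know that the intersection sum is independent of the curves chosen, either by local moves or by twisted intersection theory. They then compare it with the bracket on convenient curves and surfaces.

### What is new

The contribution of this paper is the proof in §3, which evaluates the intersection sum on the given curves in the given surface. It needs neither the invariance step nor the reduction step. Besides the definition of the bracket, it uses only the chain rule and the intersection number of two chords in a disc, which is derived below. It uses no local moves, homology with local coefficients, product rule for intersections, moment maps or base cases. The homotopy invariance of the intersection sum and the independence of the bracket from all choices become consequences (§4).

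The separate ingredients have precedents. Formula (2) below is the quasi-Poisson form of the formula of Fock and Rosly [FR], whose bracket was related to intersections of closed curves in [AMR]. Reading intersections from the order of ends is classical; see for example [C]. Sums over pairs of points on cutting arcs occur in Turaev's computation of the Goldman bracket [T], where the proofs go through invariance under local moves. The labelled chords of §3 are a concrete form of Goldman's cycles with local coefficients [G].

## 2. The bracket

Choose finitely many disjoint properly embedded arcs in $\Sigma\setminus V$, called *cuts*, which divide $\Sigma$ into discs $D_p$, $p\in V$, with $p$ the only marked point of $D_p$. Such cuts exist: cut each component of $\Sigma$ to a disc, and then separate the marked points.

Each cut leaves two *sides* $s,\bar s$ on the boundaries of the discs, possibly on the same disc. For a side $s$ of $D_p$, consider the path that runs from $p$ to $s$ inside $D_p$, crosses the cut, and runs to the marked point of the disc it has entered. Let $g_s$ be its holonomy. Then $g_{\bar s}=g_s^{-1}$.

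These paths, one for each cut, freely generate $\pi_1(\Sigma,V)$. So the $g_s$ identify $M$ with a product of copies of $G$. A path that leaves successive discs through the sides $s_1,\dots,s_n$ has holonomy $g_{s_1}\cdots g_{s_n}$.

For $F\in C^\infty(M)$, define $\nabla_sF:M\to\mathfrak g$ by letting $(\nabla_sF\mid\xi)$ be the derivative of $F$ at $\tau=0$ along
$$g_s\mapsto e^{\tau\xi}g_s,\qquad g_{\bar s}\mapsto g_{\bar s}e^{-\tau\xi},$$
with the other coordinates fixed.

The boundary orientation orders $\partial D_p\setminus\{p\}$ linearly. For two boundary points, or two sides, put
$$\operatorname{sgn}(x,y)=\begin{cases}+1&\text{if $x$ precedes $y$ in the same disc,}\\-1&\text{if $y$ precedes $x$ in the same disc,}\\0&\text{otherwise.}\end{cases}$$
The quasi-Poisson bracket is
$$\{F,H\}=\frac12\sum_{s,t}\operatorname{sgn}(s,t)\,(\nabla_sF\mid\nabla_tH).\tag{2}$$

Up to conventions, this is the usual definition by a graph; see [ANPS, §2.2]. We do not assume that it is independent of the cuts.

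### Agreement with the definition by fusion

In [N, §1], the surface is assembled from disjoint annuli, whose bivectors are added, and the bracket is defined by the two rules below. (For a disc with one marked point, $M$ is a point.) We check that these rules give (2), signs included. A reader who takes (2) as the definition can go straight to §3.

*Rule 1: the annulus.* Let $c$ be the holonomy of a simple arc from $p_1$ to $p_2$, and let $d$ be that of the oriented boundary loop at $p_2$. In the coordinates $(c,dc^{-1})\in G\times G$, the bivector is
$$\tfrac12\sum_i\big(e_i^{1,L}\wedge f_i^{2,R}+e_i^{1,R}\wedge f_i^{2,L}\big).\tag{3}$$
Here $(e_i)$ and $(f_i)$ are dual bases of $\mathfrak g$, and $X\wedge Y=X\otimes Y-Y\otimes X$. The superscripts denote left- or right-invariant vector fields on the first or second factor.

Take the annulus to be $(\mathbb R/2\mathbb Z)\times[0,1]$, with $p_1=(\frac12,0)$ and $p_2=(-\frac12,1)$, and take the arc to be the segment between them. Cut along $\{1\}\times[0,1]$ and $\{0\}\times[0,1]$, and call the corresponding sides of $D_{p_1}$ respectively $s$ and $t$. Then $s$ precedes $t$, $\bar s$ precedes $\bar t$, and $(c,dc^{-1})=(g_t,g_{\bar s})$. The vector fields defining $\nabla_s,\nabla_t,\nabla_{\bar s},\nabla_{\bar t}$ are $-\xi^{2,L},\ \xi^{1,R},\ \xi^{2,R},\ -\xi^{1,L}$. Hence (2) equals (3).

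*Rule 2: fusion.* Glue a boundary segment that follows a marked point $p_L$ to one that precedes another marked point $p_R$, so that $p_L$ and $p_R$ merge. This undoes a splitting in the sense of [N]. The manifold $M$ is unchanged, and the bracket acquires the term
$$\tfrac12(\nabla_{p_R}F\mid\nabla_{p_L}H)-\tfrac12(\nabla_{p_L}F\mid\nabla_{p_R}H),\tag{4}$$
where $\nabla_p=\sum_{s\subset\partial D_p}\nabla_s$ is the derivative along the $G$-action at $p$.

Slide the ends of the cuts off the two segments. The gluing then joins $D_{p_L}$ and $D_{p_R}$ into one disc, in which the sides of $D_{p_R}$ precede those of $D_{p_L}$. The coordinates $g_s$ are unchanged, so (2) acquires exactly the term (4).

Thus the bracket of [N] is (2) for a suitable choice of cuts.

## 3. Proof of the theorem

A *chord* of a disc is a smooth path that meets the boundary exactly at its two ends. It may cross itself. Put $\sigma_x=-1$ if $x$ is the initial end of a chord, and $\sigma_x=+1$ if it is the final end.

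**Lemma.** *Let $a,b$ be chords of an oriented disc that have no common end and meet in transverse double points. Order the boundary by its orientation, starting at a point that is not an end. Then*
$$\sum_{q\in a\cap b}\varepsilon_q(a,b)=\frac12\sum_{x\text{ end of }a}\ \sum_{y\text{ end of }b}\sigma_x\sigma_y\operatorname{sgn}(x,y).$$

*Proof.* Send the starting point to infinity, so that the disc becomes the upper half-plane and the order becomes that of $\mathbb R$. Let $a$ run from $x_0$ to $x_1$, and close it up by the real segment from $x_1$ to $x_0$.

The winding number of this loop about a point vanishes in the lower half-plane. It increases by $1$ when the point crosses the loop from right to left. Just above a real point $y\ne x_0,x_1$, it therefore equals
$$\tfrac12\big(\operatorname{sgn}(x_1,y)-\operatorname{sgn}(x_0,y)\big).$$
Both sides of the lemma equal the change of this winding number along the interior of $b$. ∎

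Fix a point of $M$, at which all functions will be evaluated.

### Step 1. Cut the paths into chords

Move the cuts slightly, so that they are transverse to $\alpha$ and $\beta$ and miss $\alpha\#\beta$. This does not change (2).

View a neighbourhood of each marked point as the oriented upper half-plane, and remove a half-disc around the point. Take it so small that it misses the cuts and crossings, and meets the paths only in initial or final segments. Call its semicircle a *wall*. For a small enough radius, an end of $\alpha$ and an end of $\beta$ meet the wall in the same left-to-right order as their tangent rays.

What remains of $D_p$ is still a disc. Order its boundary starting from the right end of the wall. The sides keep their order, and the wall comes last, traversed from left to right.

The path $\alpha$ now falls into chords $a_0,\dots,a_n$, where $a_{k-1}$ ends on a side $s_k$ and $a_k$ starts on $\bar s_k$. With $g_k=g_{s_k}$, we have $\mathrm{Hol}_\alpha=g_1\cdots g_n$. Label the chord $a_k$ by
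$$X_k=\mathrm{Ad}_{g_1\cdots g_k}^{-1}\Phi^\wedge_\alpha=\mathrm{Ad}_{g_{k+1}\cdots g_n}\Phi^\vee_\alpha,$$
and give each end $x$ of $a_k$ the weight $u_x=\sigma_xX_k$. Ends are counted separately even if they occupy the same point.

In the same way, $\beta$ gives chords $b_0,\dots,b_m$, a factorization $\mathrm{Hol}_\beta=h_1\cdots h_m$, labels $Y_l$ built from $\Psi$, and weights $v_y$.

By the definition of $\Phi^\wedge$,
$$(X_k\mid\xi)=\tfrac{d}{d\tau}\big|_0\Phi(g_1\cdots g_k\,e^{\tau\xi}\,g_{k+1}\cdots g_n).$$
The variation defining $\nabla_s$ inserts $e^{\tau\xi}$ at this place whenever $a_k$ ends on $s$. It inserts $e^{-\tau\xi}$ there whenever $a_k$ starts on $s$. The chain rule therefore gives
$$\nabla_s\Phi_\alpha=\sum_{x\in s}u_x,\qquad\nabla_s\Psi_\beta=\sum_{y\in s}v_y.\tag{5}$$

### Step 2. Apply the lemma

If $q$ is a crossing of $a_k$ and $b_l$, then $\mathrm{Hol}_{\alpha*_q\beta}=g_1\cdots g_k\,h_{l+1}\cdots h_m$. By invariance of the form, $B^q=(X_k\mid Y_l)$.

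Multiply the lemma for $a_k,b_l$ by $(X_k\mid Y_l)$, and sum over all pairs of chords lying in a common disc:
$$\sum_{q\in\alpha\#\beta}\varepsilon_q(\alpha,\beta)\,B^q=\frac12\sum_{x,y}\operatorname{sgn}(x,y)\,(u_x\mid v_y).\tag{6}$$
Here $x$ runs over the ends of the $a_k$, and $y$ over the ends of the $b_l$.

### Step 3. Sort the pairs of ends

Only pairs $(x,y)$ in a common disc contribute to (6). They are of four kinds.

**(i) Ends on different sides give the bracket.** If $x\in s$ and $y\in t$ with $s\neq t$, then $\operatorname{sgn}(x,y)=\operatorname{sgn}(s,t)$. By (5) and (2), these pairs contribute $\{\Phi_\alpha,\Psi_\beta\}$.

**(ii) Ends on the same side cancel.** Let $x,y\in s$, and let $\bar x,\bar y\in\bar s$ be the ends glued to them. By the definition of the weights,
$$u_{\bar x}=-\mathrm{Ad}_{g_s}^{-1}u_x,\qquad v_{\bar y}=-\mathrm{Ad}_{g_s}^{-1}v_y,$$
so $(u_{\bar x}\mid v_{\bar y})=(u_x\mid v_y)$. Since $\Sigma$ is oriented, the gluing of $s$ to $\bar s$ reverses the order. The terms of $(x,y)$ and $(\bar x,\bar y)$ therefore cancel.

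**(iii) Pairs with exactly one end on a wall cancel.** Fix a disc, and let $u$ and $v$ be the sums of the $u_x$ and of the $v_y$ on its wall. The two ends of a chord have opposite weights, so the corresponding sums over all the sides of the disc are $-u$ and $-v$. The wall comes after every side, so these pairs contribute
$$\tfrac12(-u\mid v)-\tfrac12(u\mid-v)=0.$$

**(iv) Ends on the same wall give the endpoint terms.** Here $x$ and $y$ come from ends of $\alpha$ and $\beta$, with velocities $\alpha^I$ and $\beta^J$, say. Since $X_0=\Phi^\wedge_\alpha$ and $X_n=\Phi^\vee_\alpha$, we have $u_x=\sigma_x\Phi^I_\alpha$. Likewise $v_y=\sigma_y\Psi^J_\beta$.

The tangent rays from the marked point along the two paths have directions $-\sigma_x\alpha^I$ and $-\sigma_y\beta^J$. The end $x$ precedes $y$ exactly when the first ray is to the left of the second, that is, when these directions form a negative frame. Hence
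$$\tfrac12\,\sigma_x\sigma_y\operatorname{sgn}(x,y)=-\varepsilon(\alpha^I,\beta^J).$$

Adding the four contributions turns (6) into
$$\sum_{q\in\alpha\#\beta}\varepsilon_q(\alpha,\beta)\,B^q=\{\Phi_\alpha,\Psi_\beta\}-\sum_{I,J}\varepsilon(\alpha^I,\beta^J)\,(\Phi^I_\alpha\mid\Psi^J_\beta).$$
This is (1). ∎

## 4. Consequences

**Corollary.** *The right side of (1) depends only on the homotopy classes of $\alpha$ and $\beta$ relative to their ends. The bracket (2) does not depend on the cuts. In particular, the bracket defined by fusion does not depend on how $\Sigma$ is assembled.*

*Proof.* The left side of (1) depends only on the homotopy classes, which proves the first claim.

The right side of (1) does not involve the cuts, and any two classes have representatives in general position. So the brackets given by two systems of cuts agree on all pairs $\Phi_\alpha,\Psi_\beta$. These functions include every function of a single coordinate $g_s$, so their differentials span each cotangent space of $M$. The two bivectors are therefore equal. The last claim follows from §2. ∎

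**Remark.** Nondegeneracy of the form was used only to regard derivatives as elements of $\mathfrak g$. Given any invariant element of $S^2\mathfrak g$, read $(\cdot\mid\cdot)$ as the pairing it defines on $\mathfrak g^*$. Let $\Phi^I$ and $\nabla_sF$ take values in $\mathfrak g^*$, and replace $\mathrm{Ad}$ by the coadjoint action. Then §3 applies word for word to the bracket (2), so the proof also covers the generality of [LS].
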